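# Maximal conformal extensions of globally hyperbolic spacetimes without conformal flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi Salvemini proved that a conformally flat globally hyperbolic spacetime of dimension at least 3 has a unique maximal conformally flat Cauchy extension. She asked whether existence and uniqueness hold without conformal flatness. We answer both questions for every locally defined class of conformal structures. Maximal extensions always exist. They are unique if and only if the class has a local unique continuation property across spacelike hypersurfaces. In particular they are unique for real-analytic, conformally Einstein, Bach-flat and obstruction-flat structures. Among all smooth structures, a spacetime that is not already maximal has exactly $2^{\aleph_0}$ maximal extensions up to conformal diffeomorphism.

## 1. Introduction

### 1.1 Definitions

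Fix $n\ge 3$. A *spacetime* is a connected, Hausdorff, second countable smooth $n$-manifold with a time-oriented conformal class of smooth Lorentzian metrics. Orientability will play no role. A *conformal map* is a local diffeomorphism preserving the conformal class and the time orientation. An *embedding* is an injective conformal map.

A *Cauchy surface* is a smooth spacelike hypersurface met exactly once by every inextendible causal curve. A spacetime is globally hyperbolic (GH) if and only if it has one [BS]. A *Cauchy embedding* is an embedding that sends some Cauchy surface, and hence every one (Lemma 2.1), onto a Cauchy surface.

A class $\mathcal C$ of spacetimes is *local* if it contains

- every spacetime that embeds in a member of $\mathcal C$, and
- every spacetime covered by open subsets that are members of $\mathcal C$.

These are the conformal "categories" of [Ro1]. We write $\mathcal C_{\rm all}$ for the class of all spacetimes and $\mathcal C_0$ for the conformally flat ones.

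Let $M\in\mathcal C$ be GH. A *$\mathcal C$-extension* of $M$ is a spacetime $N\in\mathcal C$ with a Cauchy embedding $M\to N$, which we treat as an inclusion. A *morphism* of extensions is a Cauchy embedding that is the identity on $M$. We call $M$ *$\mathcal C$-maximal* if every Cauchy embedding of $M$ into a member of $\mathcal C$ is onto.

### 1.2 Previous results

Choquet-Bruhat and Geroch [CBG] proved existence and uniqueness of maximal *isometric* Cauchy extensions for the vacuum Einstein equations; see also [Sb]. For conformal embeddings, the best results I know are the following.

- Rossi Salvemini [Ro1, Theorem 1.7] proved that every GH spacetime in $\mathcal C_0$ has a unique $\mathcal C_0$-maximal extension.
- Smaï [Sm1] gave a constructive proof. She also showed that $\mathcal C_0$-maximal extensions respect inclusions of causally convex open sets.
- A $\mathcal C_0$-maximal spacetime is $\mathcal C_{\rm all}$-maximal. This is due to Rossi Salvemini [Ro2], with another proof by Smaï [Sm2].

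All of these rest on Liouville's theorem and the developing map, so they require conformal flatness. Existence and uniqueness of $\mathcal C_{\rm all}$-maximal extensions are posed as open problems in [Ro1, §1 and the end of §3]. Existence is still described as not guaranteed in [Sm2, §1.1].

There are two related results for curved structures. Chruściel [Ch] studied uniqueness of conformal completions obtained by attaching a smooth boundary. Kamiński [Ka] proved local well-posedness of the equation $\mathcal O=0$. Here $\mathcal O$ is the Fefferman–Graham obstruction tensor [FG], a conformally covariant tensor defined for even $n\geq4$. For $n=4$ it is a multiple of the Bach tensor.

### 1.3 New results

Write $H=\{x^0\le 0\}\subset\mathbb R^n$.

**Definition.** A local class $\mathcal C$ is *deterministic* if it has the following property. Let $[g_1],[g_2]$ be time-oriented conformal structures on a ball about $0\in\mathbb R^n$, both in $\mathcal C$. Suppose that they coincide on $H$ and that $\partial H$ is spacelike. Then near $0$ there is a conformal map from $[g_1]$ to $[g_2]$ that is the identity on $H$.

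Here $H$ may be either the past or the future side of $\partial H$.

**Theorem A.** *Let $\mathcal C$ be any local class.*

1. *Every GH spacetime in $\mathcal C$ has a $\mathcal C$-maximal extension.*
2. *The following are equivalent.*
   - (a) *$\mathcal C$ is deterministic.*
   - (b) *Every GH spacetime $M\in\mathcal C$ has a $\mathcal C$-extension $\widehat M$ into which every $\mathcal C$-extension of $M$ has a unique morphism.*
   - (c) *For every GH spacetime $M\in\mathcal C$, any two $\mathcal C$-maximal extensions of $M$ are isomorphic as extensions.*

**Theorem B.** *The following local classes are deterministic. So in each of them every GH spacetime has a unique maximal extension, and it contains all other extensions in the class.*

1. *Real-analytic spacetimes: near each point, some metric in the conformal class has analytic coefficients in some chart.*
2. *Locally conformally Einstein spacetimes.*
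3. *For even $n\ge4$, spacetimes with $\mathcal O=0$. For $n=4$ these are the Bach-flat spacetimes.*

A local subclass of a deterministic class is deterministic. So Rossi Salvemini's theorem is a special case of Theorem B(1), which imposes no curvature condition at all.

The next theorem settles her open problem: existence always holds, and uniqueness holds only in the trivial case.

**Theorem C.** *Every GH spacetime $M$ has a $\mathcal C_{\rm all}$-maximal extension. If $M$ is not itself $\mathcal C_{\rm all}$-maximal, it has exactly $2^{\aleph_0}$ of them up to conformal diffeomorphism.*

Finally, Smaï's inclusion theorem also holds without flatness. We write $D(\Sigma)$ for the Cauchy development of $\Sigma$.

**Theorem D.** *Let $\mathcal C$ be a local class.*

1. *If $N$ is $\mathcal C$-maximal and $\Sigma\subset N$ is a connected acausal spacelike hypersurface, then $D(\Sigma)$ is $\mathcal C$-maximal.*
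2. *Suppose $\mathcal C$ is deterministic, $M\in\mathcal C$ is GH, and $U\subset M$ is open, connected and causally convex. Then the inclusion extends to an embedding $\widehat U\to\widehat M$ with causally convex image.*

### 1.4 Method and credits

The outline is that of [CBG], also followed in [Ro1]: apply Zorn's lemma, then glue two extensions along their largest common part. Rossi Salvemini identified two obstacles to doing this for curved conformal structures.

The first is second countability of the union of a chain of extensions. We obtain it by applying the Poincaré–Volterra theorem to pairs of light rays.

The second is the lack of Liouville's theorem. A conformal identification of two regions must be continued to their boundary, where the conformal factor could a priori degenerate. We show that it extends smoothly at suitably chosen boundary points, using coordinates defined by the causal order alone. Recovering the smooth structure from light signals goes back to [HKM]. Coordinates of this kind are used in [Ch, Theorem 3.1] for smooth boundaries, whereas our boundaries need not be smooth. The use of Lorentzian distance to find a spacelike hypersurface touching the boundary follows [CBG, Sb].

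Apart from classical material, the only result we use without proof is a theorem of Kamiński. It is needed only for Theorem B(3) with $n\ge6$.

## 2. Preliminaries

Causal curves are locally Lipschitz. We write $x\le y$ for $y\in J^+(x)$ and $x\ll y$ for $y\in I^+(x)$. If $\gamma$ is an inextendible causal curve and $O$ is open, then the restriction of $\gamma$ to each component of $\gamma^{-1}(O)$ is inextendible in $O$.

Let $(N,[g])$ be GH with Cauchy surface $S$. We use the following standard facts [ON, Chapters 5 and 14].

**(F1)** $S$ is connected, $N=I^-(S)\sqcup S\sqcup I^+(S)$, and $J^\pm(S)=S\cup I^\pm(S)$. The relation $\ll$ is open and $\le$ is a closed partial order. Each of $x\ll y\le z$ and $x\le y\ll z$ implies $x\ll z$. There is a continuous time function, that is, a function strictly increasing along future causal curves (see [BS]).

**(F2)** The sets
$$C(x):=J^-(x)\cap J^+(S)$$
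are compact. If $K$ is compact, then $J^+(K)$ is closed and $J^+(K)\cap J^-(x)$ is compact. No past-inextendible causal curve stays in a compact set.

**(F3)** Every point has arbitrarily small open neighbourhoods $W$ that are causally convex and lie in a convex normal neighbourhood. Call these *simple*. For $x,y\in W$, we have $y\le x$ if and only if $\exp_x^{-1}y$ is zero or past causal, and $y\ll x$ if and only if it is past timelike. The function $\sigma(y,x)=g(\exp_x^{-1}y,\exp_x^{-1}y)$ is smooth and symmetric. By the Gauss lemma,
$$d_x\sigma=-2g(\exp_x^{-1}y,\,\cdot\,).$$

**(F4)** If $\Sigma$ is a connected acausal spacelike hypersurface, then $D(\Sigma)$ is open and causally convex, and has $\Sigma$ as a Cauchy surface. A connected causally convex open subset of $N$ is GH.

The next lemma is essentially contained in [Ro1, §3.1].

**Lemma 2.1.** *For an open set $U\subset N$ containing $S$, the following are equivalent.*

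- (i) *$U$ is connected and $S$ is a Cauchy surface of $U$.*
- (ii) *$U$ is causally convex.*
- (iii) *For each $x\in U$, both $J^-(x)\cap J^+(S)$ and $J^+(x)\cap J^-(S)$ lie in $U$.*

*In this case every Cauchy surface of $U$ is a Cauchy surface of $N$.*

*Proof.* Let $\gamma$ be an inextendible causal curve of $N$. Under (i), each component of $\gamma^{-1}(U)$ contains a point mapped into $S$, so there is exactly one component. This gives (ii) and the last assertion. Clearly (ii) implies (iii).

Under (iii), $\gamma^{-1}(U)$ is an interval containing the parameter at which $\gamma$ meets $S$. Every causal curve of $U$ extends to such a $\gamma$, and $S$ is connected. This gives (i). ∎

We call such a set $U$ a *slab* about $S$. By (iii), unions and finite intersections of slabs about $S$ are slabs. The image of a Cauchy embedding $f$ is a slab. So by (ii),
$$x\le y\iff f(x)\le f(y),\qquad x\ll y\iff f(x)\ll f(y).\tag{1}$$

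**Lemma 2.2.** *Let $f:N\to N'$ be a conformal map that sends a Cauchy surface $S$ bijectively onto a Cauchy surface $S'$. Then $f$ is injective, and so is a Cauchy embedding.*

*Proof.* Choose a timelike vector field $T'$ on $N'$ and pull it back to $T$ on $N$. Every point of $N$ has the form $\mathrm{Fl}^T_t(a)$ with $a\in S$, and its image is $\mathrm{Fl}^{T'}_t(f(a))$. Each maximal integral curve of $T'$ is injective and meets $S'$ once. So the image determines $t$ and $f(a)$, and hence $a$. ∎

The following rigidity statement is classical. We include its proof because we need the differential system again in Section 6.

**Lemma 2.3.** *Two conformal maps from a spacetime to another that agree on a nonempty open set are equal. A conformal map between analytic metrics is analytic.*

*Proof.* Work in charts. Let $f^*g'=e^{2\omega}g$ and $\upsilon=d\omega$. The transformation laws of the Levi-Civita connection and of the Schouten tensor $P$ give
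$$\partial_i\partial_jf^a=(\Gamma^k_{ij}+\delta^k_i\upsilon_j+\delta^k_j\upsilon_i-g_{ij}\upsilon^k)\,\partial_kf^a-\Gamma'^a_{bc}(f)\,\partial_if^b\partial_jf^c,$$
$$\nabla_i\upsilon_j=P_{ij}-(f^*P')_{ij}+\upsilon_i\upsilon_j-\tfrac12\upsilon^k\upsilon_k\,g_{ij}.$$
So $w=(f,\partial f,\upsilon)$ satisfies a system $\partial_iw=F_i(x,w)$. The $F_i$ are smooth and depend only on $g$ and $g'$. They are analytic if $g$ and $g'$ are.

Let $\mathcal W(x;x_0,w_0)$ be the value at $s=1$ of the solution of
$$\dot z(s)=\sum_i(x-x_0)^iF_i\big(x_0+s(x-x_0),z(s)\big),\qquad z(0)=w_0.\tag{2}$$
It is defined for $|x-x_0|<\rho$, where $\rho>0$ can be chosen locally uniformly in $(x_0,w_0)$. It is analytic in $x$ if the $F_i$ are analytic. By ODE uniqueness, $w(x)=\mathcal W(x;x_0,w(x_0))$ for $x$ near $x_0$. This proves the second claim.

The value $w(x_0)$ is determined by the 2-jet of $f$ at $x_0$. So the closed set on which two conformal maps have the same 2-jet is also open. This proves the first claim. ∎

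In particular, there is at most one morphism between two extensions of $M$.

**Lemma 2.4 (gluing).** *Let $N,N'$ be GH, let $U\subset N'$ be a slab, and let $\varphi:U\to N$ be an embedding whose graph is closed in $N'\times N$. Then $Z=N\cup_\varphi N'$ is a spacetime, and $N\to Z$ is a Cauchy embedding. If $N$ and $N'$ belong to a local class, so does $Z$.*

*Proof.* The sets $N$ and $N'$ are open in $Z$, with intersection $U$. Closedness of the graph gives disjoint neighbourhoods of any $p\in N'\setminus U$ and $q\in N\setminus U$. So $Z$ is Hausdorff. It is connected and second countable, and the conformal structures patch together. Thus $Z$ is a spacetime, and the last assertion is clear.

Let $\gamma:\mathbb R\to Z$ be an inextendible causal curve. Put $A=\gamma^{-1}(N)$ and $B=\gamma^{-1}(N')$, so that $A\cup B=\mathbb R$. On each component $B_0$ of $B$, the curve is inextendible in $N'$. Since $U$ is a slab, $A\cap B_0=\gamma^{-1}(U)\cap B_0$ is a nonempty interval. In particular $A\ne\emptyset$.

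Suppose $A$ is disconnected. Then $\mathbb R\setminus A$ has a compact component $[a,b]$, possibly a point. It lies in one component $B_0$ of $B$. Then $B_0$ contains points of $A$ on both sides of $[a,b]$, which is a contradiction.

So $A$ is an interval and $\gamma|_A$ is inextendible in $N$. Hence $\gamma$ meets each Cauchy surface of $N$ exactly once. ∎

## 3. Existence: proof of Theorem A(1)

We use the Poincaré–Volterra theorem in the following form [Fo, Lemma 23.2].

> Let $X$ be a connected Hausdorff manifold, not assumed second countable. If $X$ has a continuous map with discrete fibres to a second countable Hausdorff space, then $X$ is second countable.

Let $S$ be a Cauchy surface of $M$. A spacetime can be described by countably many smooth functions on open subsets of $\mathbb R^n$. So the isomorphism classes of $\mathcal C$-extensions of $M$ form a set. Since morphisms are unique, the existence of a morphism is a partial order on this set.

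Let $(N_i)$ be a nonempty chain and let $N$ be its direct limit. Then $N$ is an increasing union of open subsets $N_i$. It is connected, and it is Hausdorff because any two points lie in a common $N_i$. It has a smooth atlas and compatible time-oriented conformal structures on the $N_i$.

*Claim: $N$ is second countable.* Let $L\to N$ be the bundle of null lines, whose fibre is $\mathbb S^{n-2}$. Put
$$X=\{(x,\ell,\ell'):x\in N,\ \ell,\ell'\in L_x,\ \ell\ne\ell'\}.$$
The complement of the diagonal in $\mathbb S^{n-2}\times\mathbb S^{n-2}$ is connected for $n\ge3$. So $X$ is a connected Hausdorff manifold.

For $x\in N_i$ and $\ell\in L_x$, the inextendible null geodesic of $N_i$ tangent to $\ell$ meets $S$ exactly once, transversally. Let $\lambda(\ell)\in L|_S$ be its tangent line there. Unparametrized null geodesics are conformally invariant, so $\lambda(\ell)$ does not depend on $i$ or on the choice of metric. By transversality $\lambda$ is continuous. Consider
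$$X\to L|_S\times L|_S,\qquad (x,\ell,\ell')\mapsto(\lambda(\ell),\lambda(\ell')).$$

We check that its fibres are discrete. Fix $(x,\ell,\ell')$ with $x\in N_i$, and let $\gamma,\gamma'$ be the two corresponding geodesics of $N_i$. Over $N_i$, each element of the same fibre consists of a point of $\gamma\cap\gamma'$ and the tangent lines of $\gamma$ and $\gamma'$ there. The two curves are embedded, because a time function is strictly monotone on each. They have different tangents at $x$. So $x$ is isolated in $\gamma\cap\gamma'$, as required.

The target is second countable, so $X$ is. The projection $X\to N$ is continuous, open and onto, so $N$ is second countable too. This proves the claim.

A partition of unity now gives a global metric in the conformal class. So $N$ is a spacetime, and $N\in\mathcal C$ by locality.

An inextendible causal curve of $N$ meets some $N_i$. It therefore contains an inextendible causal curve of $N_i$, and so meets $S$. It cannot meet $S$ twice, since each compact segment lies in one $N_j$. Thus $N$ is a $\mathcal C$-extension of $M$ and an upper bound for the chain.

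By Zorn's lemma there is a maximal element $N$. Let $h:N\to N'$ be a Cauchy embedding with $N'\in\mathcal C$. Then $N'$ is an extension of $M$ lying above $N$, so there is a morphism $h':N'\to N$. By Lemma 2.3, $h\circ h'=\mathrm{id}$. Hence $h$ is onto, and $N$ is $\mathcal C$-maximal. ∎

## 4. Conformal maps at the boundary of a slab

This section provides the substitute for Liouville's theorem. Let $N_1,N_2$ be arbitrary GH spacetimes with metrics $g_1,g_2$ and Cauchy surfaces $S_1,S_2$. Let $U_i\subset N_i$ be a slab about $S_i$. Let $\varphi:U_1\to U_2$ be a conformal diffeomorphism with $\varphi(S_1)=S_2$.

Let $G$ be the closure of the graph of $\varphi$ in $N_1\times N_2$. By continuity of $\varphi$ and $\varphi^{-1}$,
$$\text{if }(p,q)\in G\text{ and either }p\in U_1\text{ or }q\in U_2,\text{ then }(p,q)\text{ lies on the graph of }\varphi.\tag{3}$$
Put $G^+=G\cap(I^+(S_1)\times I^+(S_2))$.

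**Lemma 4.1.** *Let $(p,q)\in G^+$. The following statements hold, as do those with the roles of $N_1$ and $N_2$ exchanged.*

- (a) *$I^-(p)\cap J^+(S_1)$ lies in $U_1$, and $\varphi$ maps it onto $I^-(q)\cap J^+(S_2)$.*
- (b) *If $(p,q')\in G^+$, then $q'=q$.*
- (c) *If $p'\in I^+(S_1)$ and $p'\le p$, there is $q'\le q$ with $(p',q')\in G^+$.*
- (d) *The point $p$ has arbitrarily small open neighbourhoods $B$ with $B\cap U_1$ connected.*

*Proof.* Choose $p_k\in U_1$ with $p_k\to p$ and $\varphi(p_k)\to q$.

(a) Let $x\in I^-(p)\cap J^+(S_1)$ and choose $x'$ with $x\ll x'\ll p$. For large $k$ we have $x,x'\in C(p_k)\subset U_1$. So $\varphi(x)\ll\varphi(x')\le\varphi(p_k)$. In the limit $\varphi(x')\le q$, and hence $\varphi(x)\ll q$. Also $\varphi(x)\in J^+(S_2)$ by (1). The same argument for $\varphi^{-1}$ gives the reverse inclusion.

(b) By (a), $I^-(q)\cap J^+(S_2)=I^-(q')\cap J^+(S_2)$. Both $q$ and $q'$ lie in the closure of this set. So $q\le q'\le q$.

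(c) Choose $x_k\in I^-(p')\cap I^+(S_1)$ tending to $p'$. By (a), $x_k\in U_1$ and $\varphi(x_k)\in C(q)$. A subsequence of $\varphi(x_k)$ converges to some $q'\in C(q)$, and $(p',q')\in G$. By (3), $q'\notin S_2$.

(d) Choose coordinates $(t,y)$ centred at $p$, on a subset of $I^+(S_1)$, with $\partial_t$ future timelike. Take $B=\{|t|<2\delta,\ |y|<\varepsilon\}$. Here $\delta$ is small, and $\varepsilon$ is so small that the disc $\{t=-\delta,\ |y|<\varepsilon\}$ lies in $I^-(p)$. By (a) this disc lies in $U_1$. By causal convexity, $U_1$ meets each $t$-line of $B$ in an interval. So $B\cap U_1$ is connected. ∎

Call $(p,q)\in G^+$ a *first pair* if $C(p)\setminus U_1=\{p\}$.

This notion is symmetric: a first pair also satisfies $C(q)\setminus U_2=\{q\}$. Indeed, $q\notin U_2$ by (3). If $q'\in C(q)\setminus U_2$, then (c) and (3) give $p'\in C(p)\setminus U_1$ with $(p',q')\in G^+$. So $p'=p$, and $q'=q$ by (b).

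**Lemma 4.2.**

- (a) *If the graph of $\varphi$ is not closed, then a first pair exists, possibly after reversing both time orientations.*
- (b) *If $(p,q)$ is a first pair and $B$ is an open neighbourhood of $p$, there is $r\gg p$ with $C(r)\setminus U_1\subset B$.*

*Proof.* (a) Take $(p,q)\in G$ off the graph. By (3), $p\notin U_1$ and $q\notin U_2$. After reversing time if necessary, $p\in I^+(S_1)$. Then $q$ is a limit of points of $I^+(S_2)$ and is not in $S_2$. So $(p,q)\in G^+$.

Let $p'$ minimize a time function on the nonempty compact set $C(p)\setminus U_1$. Then $C(p')\setminus U_1=\{p'\}$. Lemma 4.1(c) gives a first pair $(p',q')$.

(b) Choose $r_1\gg r_2\gg\cdots\gg p$ with $r_k\to p$. The compact sets $C(r_k)\setminus(U_1\cup B)$ decrease. Their intersection is $C(p)\setminus(U_1\cup B)=\emptyset$. So one of them is empty. ∎

Next we build smooth functions from the causal order. For a smooth future timelike curve $\kappa$, defined on an open interval about $0$, put
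$$u_\kappa(x)=\sup\{s:\kappa(s)\le x\},\qquad \sup\emptyset=-\infty.$$

**Lemma 4.3.** *Let $W$ be a simple neighbourhood of a point $p$ in a GH spacetime. Suppose that $a=\kappa(0)$ lies in $W\cap(J^-(p)\setminus I^-(p))$ and $a\ne p$. Then $u_\kappa$ is smooth near $p$, $u_\kappa(p)=0$, and $du_\kappa(p)$ is a nonzero multiple of $g(\exp_p^{-1}a,\cdot)$.*

*Proof.* Put $F(s,x)=\sigma(\kappa(s),x)$. By (F3), $F(0,p)=0$ and
$$\partial_sF(0,p)=-2g(\exp_a^{-1}p,\dot\kappa(0))>0.$$
So near $(0,p)$ the zero set of $F$ is the graph of a smooth function $s=s(x)$. Its differential at $p$ is a nonzero multiple of $d_xF(0,p)=-2g(\exp_p^{-1}a,\cdot)$.

For $(s,x)$ near $(0,p)$, the vector $\exp_x^{-1}\kappa(s)$ is close to a nonzero past null vector. Hence, for such $(s,x)$,
$$\kappa(s)\le x\iff F(s,x)\le0\iff s\le s(x).$$
The set $\{s:\kappa(s)\le x\}$ is an initial segment of the parameter interval. So $u_\kappa(x)=s(x)$ near $p$. ∎

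**Proposition 4.4.** *Let $(p,q)$ be a first pair. There is a diffeomorphism $\Phi$ from an open neighbourhood $B$ of $p$ onto a neighbourhood of $q$ such that $\Phi(p)=q$ and $\Phi=\varphi$ on $B\cap U_1$.*

*Proof.* Fix simple neighbourhoods $W_1$ of $p$ and $W_2$ of $q$, with $W_i\subset I^+(S_i)$.

*Step 1: choice of light sources.* Choose a basis $\ell_1,\dots,\ell_n$ of $T_qN_2$ consisting of past null vectors. For small $\varepsilon>0$ put $b_j=\exp_q(\varepsilon\ell_j)\in W_2$. Then $b_j\in C(q)\setminus\{q\}\subset U_2$, and $b_j\notin I^-(q)$ by (F3).

Put $a_j=\varphi^{-1}(b_j)$. By Lemma 4.1(c) and (3), $a_j\in C(p)$. By Lemma 4.1(a), $a_j\notin I^-(p)$. Also $a_j\ne p$, since $p\notin U_1$.

As $\varepsilon\to0$, any limit point $p'$ of $a_j$ in the compact set $C(p)$ satisfies $(p',q)\in G$. By (3), $p'\notin U_1$, so $p'=p$. Thus $a_j\to p$. Fix $\varepsilon$ so small that all $a_j$ lie in $W_1$.

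*Step 2: a smooth extension.* Choose smooth future timelike curves $\kappa_j$ in $U_1$ with $\kappa_j(0)=a_j$. Put
$$u=(u_{\kappa_1},\dots,u_{\kappa_n})\ \text{ on }N_1,\qquad v=(u_{\varphi\circ\kappa_1},\dots,u_{\varphi\circ\kappa_n})\ \text{ on }N_2.$$
Both $U_i$ are causally convex. So for $x\in U_1$, we have $\kappa_j(s)\le x$ in $N_1$ if and only if $\varphi(\kappa_j(s))\le\varphi(x)$ in $N_2$. Therefore
$$v\circ\varphi=u\quad\text{on }U_1.\tag{4}$$

By Lemma 4.3, $u$ is smooth near $p$, $v$ is smooth near $q$, and $u(p)=v(q)=0$. Since the $\ell_j$ form a basis, $dv(q)$ is invertible. So $v$ is a chart on an open neighbourhood $V$ of $q$.

Define the smooth map $\Phi=(v|_V)^{-1}\circ u$ on a small neighbourhood $B$ of $p$. By Lemma 4.1(d) we may take $B\cap U_1$ connected. By (4),
$$\{x\in B\cap U_1:\varphi(x)=\Phi(x)\}=\{x\in B\cap U_1:\varphi(x)\in V\}.$$
The left side is closed in $B\cap U_1$. The right side is open, and it is nonempty because $(p,q)\in G$. So $\Phi=\varphi$ on $B\cap U_1$.

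*Step 3: invertibility.* By symmetry there is a smooth map $\Psi$, defined near $q$, that agrees there with $\varphi^{-1}$ on $U_2$. Choose $p_k\in U_1$ with $p_k\to p$ and $\varphi(p_k)\to q$. For large $k$, the map $\Psi\circ\Phi$ is the identity near $p_k$. By continuity, $d\Psi(q)\,d\Phi(p)=\mathrm{id}$. So $\Phi$ is a diffeomorphism after shrinking $B$. ∎

We now move to a nearby boundary point that a spacelike hypersurface touches from inside $U_1$.

**Lemma 4.5.** *In the situation of Proposition 4.4, there are a point $p_*\in B$ and a smooth function $t$ on a neighbourhood $O\subset B$ of $p_*$ such that:*

- *$(p_*,\Phi(p_*))$ is a first pair;*
- *$t(p_*)=0$ and $t$ has timelike gradient;*
- *$\{x\in O:t(x)<0\}\subset U_1$.*

*Proof.* Choose a simple neighbourhood $W\subset B\cap I^+(S_1)$ of $p$ with $\Phi(W)\subset I^+(S_2)$. By Lemma 4.2(b), there is $r\gg p$ such that the compact set $K=C(r)\setminus U_1$ lies in $W$. It contains $p$. It also contains $r$, since $r\in U_1$ would force $p\in U_1$.

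Let $p_*$ minimize $\sigma(r,\cdot)$ on $K$, with minimum $m$. Then $m\le\sigma(r,p)<0$, so $p_*\ll r$. Put
$$O=W\cap I^-(r),\qquad t=\sigma(r,\cdot)-m.$$
By (F3), $dt$ is positive on all future causal vectors over $O$. So $t$ has timelike gradient and increases strictly along future causal curves in $O$. A point of $O$ with $t<0$ lies in $C(r)\setminus K\subset U_1$.

In particular $p_*$ is a limit of points of $B\cap U_1$, so $(p_*,\Phi(p_*))\in G^+$. Suppose $x\in C(p_*)\setminus U_1$ and $x\ne p_*$. Then $x\in K\subset W$, so a causal curve from $x$ to $p_*$ lies in $O$. Hence $t(x)<0$, contradicting the choice of $p_*$. So $C(p_*)\setminus U_1=\{p_*\}$. ∎

**Proposition 4.6.** *Suppose that $N_1$ and $N_2$ belong to a deterministic class and that the graph of $\varphi$ is not closed. Then $\varphi$ extends to a conformal map $U'\to N_2$ on a slab $U'\supsetneq U_1$.*

*Proof.* The definition of determinism covers both time directions. So by Lemma 4.2(a) we may assume that there is a first pair. Take $\Phi$, $p_*$ and $t$ from Proposition 4.4 and Lemma 4.5. Choose coordinates centred at $p_*$ with $x^0=t$.

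On a small coordinate ball, the structures $[g_1]$ and $[\Phi^*g_2]$ both belong to the class. They coincide on $\{t<0\}$, where $\Phi=\varphi$, and hence on $\{t\le0\}$. Determinism gives a conformal map $\psi$ from the first to the second, defined near $p_*$ and equal to the identity on $\{t\le0\}$.

So $\chi=\Phi\circ\psi$ is a conformal map from a neighbourhood $B_*$ of $p_*$ into $N_2$, and $\chi=\varphi$ on $B_*\cap\{t<0\}$. By Lemma 4.1(d), we may shrink $B_*$ so that $B_*\cap U_1$ is connected. By Lemma 2.3, $\chi=\varphi$ on all of $B_*\cap U_1$. Thus $\varphi$ extends conformally to $U_1\cup B_*$.

By Lemma 4.2(b), choose $r\gg p_*$ with $C(r)\subset U_1\cup B_*$. Put
$$U'=U_1\cup\big(I^-(r)\cap I^+(S_1)\big).$$
This is a slab by Lemma 2.1(iii). It lies in $U_1\cup B_*$ and contains $p_*\notin U_1$. ∎

## 5. Proofs of Theorems A(2) and D

### Proof of Theorem A(2)

**(a) ⇒ (b).** Let $\widehat M$ be a $\mathcal C$-maximal extension of $M$, given by part (1). Let $N$ be any $\mathcal C$-extension, and let $S$ be a Cauchy surface of $M$.

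Consider the slabs of $N$ about $S$ that contain $M$ and on which the inclusion $M\to\widehat M$ extends to a conformal map. The intersection of two of them is a slab, hence connected. So the extended maps agree on overlaps, by Lemma 2.3. The union $U$ of these slabs is therefore the largest of them, and carries a conformal map $\varphi:U\to\widehat M$.

By Lemma 2.2, $\varphi$ is a Cauchy embedding, so $\varphi(U)$ is a slab. By Proposition 4.6 and the choice of $U$, the graph of $\varphi$ is closed in $N\times\widehat M$. By Lemma 2.4, $\widehat M\cup_\varphi N$ is a $\mathcal C$-extension of $\widehat M$. Since $\widehat M$ is $\mathcal C$-maximal, $U=N$. So $\varphi$ is a morphism $N\to\widehat M$. It is unique by Lemma 2.3.

**(b) ⇒ (c).** The morphism from a $\mathcal C$-maximal extension to $\widehat M$ is onto, and so is an isomorphism.

**(c) ⇒ (a).** Let $[g_1],[g_2]$ be as in the definition of determinism. After a linear change of coordinates preserving $H$, both equal the Minkowski conformal class at $0$. Write $x=(t,y)$. Near $0$, every causal vector of either metric satisfies $|dy|\le2|dt|$. For small $\varepsilon>0$ put
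$$\Lambda=\{|y|+2|t+\varepsilon|<3\varepsilon\},\qquad M=\Lambda\cap\{t<0\},\qquad S=\Lambda\cap\{t=-\varepsilon\}.$$
Note that $0\in\Lambda$.

A causal curve of either metric can be parametrized by $t$, and $y$ is then 2-Lipschitz. As the curve runs towards $\{t=-\varepsilon\}$, the function $|y|+2|t+\varepsilon|$ does not increase. So until it reaches $S$ it stays in a compact subset of $\Lambda$, and in a compact subset of $M$ if it starts in $M$. It follows that $S$ is a Cauchy surface of $M$, of $(\Lambda,[g_1])$ and of $(\Lambda,[g_2])$.

Thus both $(\Lambda,[g_i])$ are $\mathcal C$-extensions of $M$. By part (1), each has a $\mathcal C$-maximal extension. By (c), these two are isomorphic as extensions of $M$. We obtain embeddings $j_i:(\Lambda,[g_i])\to Z$ into one spacetime $Z$, with $j_1=j_2$ on $M$. By continuity $j_1=j_2$ on $\Lambda\cap H$. So $j_2^{-1}\circ j_1$ is defined near $0$ and is the required map. ∎

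### Proof of Theorem D

**(1)** Put $D=D(\Sigma)$ and let $N'$ be a $\mathcal C$-extension of $D$. Then $D$ is a slab of $N'$. We show that the inclusion $D\to N$ has closed graph in $N'\times N$. Lemma 2.4 and the maximality of $N$ then give $N'=D$.

Let $x_k\in D$ converge to $p$ in $N'$ and to $q$ in $N$. It suffices to prove that $q\in D$, for then $p=q$. After passing to a subsequence and possibly reversing time, all $x_k$ lie in $J^+(\Sigma)$.

Choose $r\gg p$ in $N'$. The set $K=J^-_{N'}(r)\cap\Sigma$ is compact by (F2). For large $k$ we have $x_k\ll r$ in $N'$. Since $D$ is causally convex in $N$, this gives $\emptyset\ne J^-_N(x_k)\cap\Sigma\subset K$. From now on we work in $N$. Letting $k\to\infty$, we get
$$q\in J^+(K),\qquad I^-(q)\cap\Sigma\subset K.\tag{5}$$

Let $\gamma$ be a past-inextendible causal curve from $q$. By (F2), it has a last point $z$ in $J^+(K)$. Suppose $z\notin K$. A nonconstant causal curve from $K$ to $z$ starts in the open set $D$, so it enters $I^+(\Sigma)$ at once. Hence $z\in I^+(\Sigma)$.

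A point $z'$ of $\gamma$ slightly beyond $z$ therefore satisfies $y\ll z'\le q$ for some $y\in\Sigma$. By (5), $y\in K$. So $z'\in J^+(K)$, contradicting the choice of $z$.

Thus $z\in K\subset\Sigma$. Every such $\gamma$ meets $\Sigma$, so $q\in D$.

**(2)** Let $\Sigma$ be a Cauchy surface of $U$. The set $U$ is causally convex in $\widehat M$, so $\Sigma$ is acausal in $\widehat M$. Its development $D(\Sigma)$ in $\widehat M$ contains $U$, and is a $\mathcal C$-extension of $U$. It is $\mathcal C$-maximal by (1). So it is isomorphic to $\widehat U$ by Theorem A, and it is causally convex by (F4). ∎

## 6. Deterministic classes: proof of Theorem B

Let $[g_1],[g_2]$ be as in the definition of determinism. All statements in this section are meant near $0$.

For any choice of representatives, the conformal factor relating them on $H$ is the restriction of the smooth positive function $(\det g_2/\det g_1)^{1/n}$.

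### 6.1 Analytic structures

Choose charts $c_i$ about $0$ in which a representative of $[g_i]$ is analytic, and let $\bar g_i$ be these analytic coordinate metrics. The map $f=c_2\circ c_1^{-1}$ is a smooth diffeomorphism near $p=c_1(0)$. It is conformal from $\bar g_1$ to $\bar g_2$ on the open set $E=c_1(\{x^0<0\})$. By Lemma 2.3 it is analytic on $E$.

By the remark on the conformal factor, the tuple $w=(f,\partial f,\upsilon)$ of Lemma 2.3 extends continuously from $E$ to $p$. So there is $\rho>0$ such that, for all $x_0\in E$ near $p$, the analytic function $\mathcal W(\cdot\,;x_0,w(x_0))$ given by (2) is defined on the ball of radius $\rho$ about $x_0$.

Choose a small connected open neighbourhood $B$ of $p$, of diameter less than $\rho$, with $B\cap E$ connected. Fix $x_0\in B\cap E$. Let $\tilde f$ be the first entry of $\mathcal W(\cdot\,;x_0,w(x_0))$. It is analytic on $B$ and equals $f$ near $x_0$. So it equals $f$ on $B\cap E$. In particular $d\tilde f(p)=df(p)$ is invertible.

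The $\bar g_1$-trace-free part of $\tilde f^*\bar g_2$ is analytic on $B$ and vanishes on $B\cap E$. So it vanishes on $B$, and $\tilde f$ is conformal near $p$. The required map is $c_2^{-1}\circ\tilde f\circ c_1$. ∎

### 6.2 Reduction to wave equations

We use local existence and uniqueness for linear wave systems with data on a spacelike hypersurface; see for example [Ri].

**Lemma 6.1.** *Suppose $g_1=g_2$ on $H$. Suppose there is a tuple $w$ of smooth functions of a finite jet of the metric, including the metric components themselves, such that in harmonic coordinates both metrics satisfy the same system*
$$g^{ab}\partial_a\partial_bw=F(w,\partial w)\tag{6}$$
*with $F$ smooth. Then near $0$ there is an isometry from $g_1$ to $g_2$ that is the identity on $H$.*

*Proof.* Solve $\Box_{g_i}y_i^a=0$ with $y_i^a=x^a$ and $dy_i^a=dx^a$ along $\partial H$. Each $y_i$ is a harmonic chart near $0$ in which $H=\{y_i^0\le0\}$. By uniqueness, $y_1=y_2$ on $H$.

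So the tuples $w_1,w_2$ of the metrics $(y_i)_*g_i$ agree on $H$. Subtracting the two systems (6) and applying the mean value formula, we see that $w_1-w_2$ solves a homogeneous linear wave system with smooth coefficients. Its Cauchy data vanish, so $w_1=w_2$ near $0$. The isometry is $y_2^{-1}\circ y_1$. ∎

Recall that in harmonic coordinates
$$g^{ab}\partial_a\partial_bg_{cd}=-2\,\mathrm{Ric}_{cd}+Q_{cd}(g,\partial g)\tag{7}$$
for a universal smooth function $Q$.

### 6.3 Locally conformally Einstein structures

Choose Einstein representatives $g_1,g_2$. They need not agree on $H$, so we first continue the Einstein scale of $g_1$ across $\partial H$ within $[g_2]$.

Write $g_1=u_0^{-2}g_2$ on $H$, with $u_0$ smooth and positive. Write $\mathrm{Ric}(g_2)=(n-1)k\,g_2$. All derivatives below are those of $g_2$. A metric $u^{-2}g_2$ is Einstein if and only if $\nabla^2u$ is pure trace. So $\nabla^2u_0=\mu g_2$ on $H$ for some function $\mu$. Taking the divergence gives
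$$d\mu=n\,d\mu+(n-1)k\,du_0.$$
Hence $\mu=c-ku_0$ on $H$ for a constant $c$.

Let $u$ solve $\Box u=n(c-ku)$ with the Cauchy data of $u_0$ on $\partial H$. Then $u=u_0$ on $H$. Put
$$T=\nabla^2u+(ku-c)g_2.$$
On an Einstein manifold, the Lichnerowicz wave operator $\Box_L$ on symmetric 2-tensors satisfies $\Box_L\nabla^2f=\nabla^2\Box f$ and $\Box_L(fg_2)=(\Box f)g_2$ for all functions $f$ [Li]. Therefore
$$\Box_LT=-nk\,\nabla^2u+nk(c-ku)g_2=-nk\,T.$$
Since $T=0$ on $H$, we get $T=0$ near $0$.

So $u^{-2}g_2$ is Einstein near $0$. It equals $g_1$ on $H$, and so has the same Einstein constant. By (7), Lemma 6.1 applies to $g_1$ and $u^{-2}g_2$ with $w=g$. ∎

### 6.4 Bach-flat and obstruction-flat structures

We use the gauge of Anderson and Chruściel [AC]. Rescale so that $g_1=g_2$ on $H$. Solve
$$\Box_{g_i}u_i=\tfrac{n-2}{4(n-1)}\,\mathrm{scal}(g_i)\,u_i,\qquad u_i=1\text{ and }du_i=0\text{ along }\partial H.$$
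Then $u_1=u_2$ on $H$. Replace $g_i$ by $u_i^{4/(n-2)}g_i$. The two metrics still agree on $H$ and satisfy $\mathcal O=0$, and now both have zero scalar curvature. It remains to find a system (6).

*The case $n=4$.* Up to sign conventions, the Bach tensor is
$$\nabla^c\nabla_cP_{ab}-\nabla^c\nabla_aP_{bc}+P^{cd}W_{acbd},$$
where $W$ is the Weyl tensor. When the scalar curvature vanishes, $P=\frac12\mathrm{Ric}$ is divergence free. After commuting derivatives in the second term, the Bach equation takes the form
$$\nabla^c\nabla_c\mathrm{Ric}=\mathrm{Riem}*\mathrm{Ric},$$
where the right side is a universal bilinear contraction. This equation, equation (7), and the first coordinate derivatives of (7) form a system (6) for $w=(g,\partial g,\mathrm{Ric})$. Indeed, all terms outside the principal parts involve only $g$, $\partial g$, $\partial(\partial g)$, $\mathrm{Ric}$ and $\partial\,\mathrm{Ric}$.

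*The case of even $n\ge6$.* We use the following result of Kamiński [Ka, §4.1, Lemma 6, together with the reduction in the proof of Proposition 3; arXiv numbering].

> Let $g$ satisfy $\mathcal O=0$ and have zero scalar curvature. Let $g^{[0]}=g,g^{[1]},\dots,g^{[n/2-1]}$ be the Taylor coefficients of its Fefferman–Graham ambient metric, which are universal functions of finite jets of $g$. In harmonic coordinates these coefficients, together with finitely many of their coordinate derivatives, satisfy a universal system of the form (6).

In both cases Lemma 6.1 applies. This completes the proof of Theorem B. ∎

## 7. Smooth structures: proof of Theorem C

Existence is Theorem A(1) for $\mathcal C_{\rm all}$. To count the maximal extensions we need many local geometries that can be told apart.

For $\tau>0$, consider the following metric on $\{0<\theta<\pi\}\subset\mathbb R^n$:
$$h_\tau=-\alpha^2+d\theta^2+\sin^2\theta\,d\phi^2+\sum_{j=1}^{n-3}dz_j^2,\qquad\alpha=dt+2\tau\cos\theta\,d\phi.$$

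**Lemma 7.1.** *If a nonempty open subset of $h_\tau$ is conformal to an open subset of $h_{\tau'}$, then $\tau=\tau'$.*

*Proof.* Use the orthonormal frame $e_0,\dots,e_{n-1}$ dual to $\alpha,\ d\theta,\ \sin\theta\,d\phi,\ dz_j$. The form $\alpha$ is dual to a unit Killing field, and $d\alpha=2\tau\Omega$ with $\Omega=\sin\theta\,d\phi\wedge d\theta$. So $\nabla\alpha=\tau\Omega$. The Ricci endomorphism is diagonal in this frame, with eigenvalues
$$-2\tau^2,\quad 1+2\tau^2,\quad 1+2\tau^2,\quad 0,\dots,0.\tag{8}$$

If $n=3$, then $\mathrm{Ric}=(1+2\tau^2)h_\tau+(1+4\tau^2)\,\alpha\otimes\alpha$. The Cotton tensor is therefore
$$\nabla_aP_{bc}-\nabla_bP_{ac}=\tau(1+4\tau^2)\,(2\Omega_{ab}\alpha_c+\Omega_{ac}\alpha_b-\Omega_{bc}\alpha_a).$$
Its squared norm is the nonzero constant $-12\tau^2(1+4\tau^2)^2$.

If $n\ge4$, the curvature operator is diagonal in the basis $e_i\wedge e_j$, with constant entries $K_{ij}$. This is because the curvature of the three-dimensional factor is determined by its Ricci tensor. So the Weyl operator is diagonal, with constant entries $w_{ij}=K_{ij}-P_i-P_j$, where the $P_i$ are the eigenvalues of the Schouten tensor. Since $K_{03}=K_{13}=0$,
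$$w_{03}-w_{13}=P_1-P_0=\frac{1+4\tau^2}{n-2}\ne0.$$
So the squared norm $4\sum_{i<j}w_{ij}^2$ of the Weyl tensor is a nonzero constant.

Under $g\mapsto e^{2\omega}g$, these squared norms are multiplied by $e^{-6\omega}$ and $e^{-4\omega}$ respectively. So a conformal map from a connected open subset of $h_\tau$ into $h_{\tau'}$ has constant conformal factor. It therefore preserves the ratio $-2\tau^2/(1+2\tau^2)$ of the negative to the positive eigenvalue in (8). This ratio determines $\tau$. ∎

Suppose now that $M$ has an extension $(N,[g])$ with $N\ne M$. Let $S$ be a Cauchy surface of $M$. Pick $p\in N\setminus M$, say in $I^+(S)$. By Lemma 2.1(iii), the open set $I^+(p)$ is disjoint from $M$.

Choose $z\in I^+(p)$ and coordinates centred at $z$ with $g(z)=\mathrm{diag}(-1,1,\dots,1)$. Given $\tau$, transport a piece of $h_\tau$ to this chart by an affine map so that $h_\tau(z)=\mathrm{diag}(-\frac12,1,\dots,1)$. On a small ball $B\subset I^+(p)$ about $z$:

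- every convex combination of $g$ and $h_\tau$ is Lorentzian;
- every $h_\tau$-causal vector is $g$-timelike.

Choose a smooth function $\beta:N\to[0,1]$ with compact support in $B$ and equal to $1$ near $z$. Put
$$g_\tau=(1-\beta)g+\beta h_\tau.$$
Every $g$-spacelike vector is $g_\tau$-spacelike. So $g_\tau$ inherits a time orientation, and every inextendible $g_\tau$-causal curve is an inextendible $g$-causal curve. Also $g_\tau=g$ on $M$. Hence $S$ is a Cauchy surface for $g_\tau$, and $(N,[g_\tau])$ is an extension of $M$.

Let $N_\tau$ be a $\mathcal C_{\rm all}$-maximal extension of $(N,[g_\tau])$. It is a $\mathcal C_{\rm all}$-maximal extension of $M$, and it contains an open piece of $h_\tau$.

For any spacetime $Z$, let $Z(\tau)$ be the open set of points having a neighbourhood conformal to an open piece of $h_\tau$. By Lemma 7.1, the sets $Z(\tau)$ are pairwise disjoint. Since $Z$ is second countable, only countably many are nonempty. So each conformal diffeomorphism type contains $N_\tau$ for at most countably many $\tau$.

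The $N_\tau$ therefore represent $2^{\aleph_0}$ types. There are at most $2^{\aleph_0}$ types of spacetimes in all, because each is described by countably many smooth functions on open subsets of $\mathbb R^n$. ∎
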